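\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sech}{sech}
\begin{document}

\title{Absence of spin-glass order above the mean-field de Almeida-Thouless line\\
in power-law diluted one-dimensional Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the position of the de Almeida-Thouless line of the power-law diluted Ising chain in a Gaussian random field. Fix an exponent $1/2<\sigma\le1$ and any point above the mean-field line. We prove that, at every sufficiently large but fixed connectivity, the spin-glass susceptibility stays finite in the thermodynamic limit. The bound is uniform in the connectivity, and no such bound holds below the line.
\end{abstract}

\maketitle

In mean-field theory a magnetic field does not destroy the spin-glass transition. It moves it to a curve in the field--temperature plane, the de Almeida-Thouless (AT) line \cite{at}. For the Sherrington-Kirkpatrick (SK) model this curve is known to be the exact boundary of the replica-symmetric phase, in a Gaussian field \cite{chen} and in a uniform one \cite{lopatto}. For models with spatial structure there are two questions: whether the line survives, and where it lies.

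The first question separates replica symmetry breaking \cite{parisi} from the droplet picture \cite{fh}. It has often been studied on chains whose interactions decay with an exponent $\sigma$, which plays the role of the dimension \cite{kas,leuzzi}. Katzgraber, Larson and Young (KLY) simulated a diluted chain and saw a transition in a field only in the mean-field range $\sigma\le2/3$ \cite{kly}. Later simulations disagreed with each other \cite{leuzzi2,vms}. Recently Franz, Parisi and Ricci-Tersenghi \cite{fpr}, extending Ref.~\cite{franz}, proved that the fully connected chain breaks replica symmetry in a field at low temperature for all $1/2<\sigma<1$. They announced a treatment of the diluted chain.

These papers leave the second question open. Their criterion for the paramagnetic phase is the AT condition with the overlap $q$ replaced by zero. Near the mean-field critical temperature $T_c$ it requires $H^2\gtrsim T_c-T$, whereas the AT line has $H^2\sim(T_c-T)^3$. Overlaps are also known to approach their SK behavior when the range or the dimension diverges \cite{ft,almp}. The errors in those results vanish only in that limit, so they allow a small order parameter, and an infinite susceptibility, at every finite connectivity. Here we exclude this possibility for the model of KLY at every point above the mean-field line.

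\paragraph*{Model and Observables.---}

Ising spins on a ring of $L$ sites have the energy
\begin{equation}
{\cal H}=-\sum_{i<j}\varepsilon_{ij}J_{ij}S_iS_j-\sum_ih_iS_i .
\end{equation}
The $J_{ij}$ and $h_i$ are independent centered Gaussians of variance $1$ and $H_{\rm R}^2$. Independently, $\varepsilon_{ij}=1$ with probability $1-\exp(-A/r_{ij}^{2\sigma})$ and is $0$ otherwise, where $r_{ij}=(L/\pi)\sin(\pi|i-j|/L)$. The constant $A$ fixes the mean connectivity $z$, so $A\asymp z^{2\sigma}$ for large $L$. With $C_{ij}=\langle S_iS_j\rangle-\langle S_i\rangle\langle S_j\rangle$, the spin-glass susceptibility is
\begin{equation}
\chi_{\rm SG}=L^{-1}\sum_{i,j}\E\,C_{ij}^2 .
\end{equation}
Put $t=z/T^2$ and $x=H_{\rm R}^2/T^2$. From now on we absorb $1/T$ into $J$ and $h$, whose variances become $v_{ij}=\varepsilon_{ij}t/z$ and $x$. For a standard Gaussian $g$ let $f(a)=\E\tanh^2(\sqrt a\,g)$. The mean-field quantities are defined by
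\begin{equation}
q=f(a),\qquad a=x+tq,\qquad \Lambda=\E\sech^4(\sqrt a\,g),\qquad\lambda=t\Lambda ,
\end{equation}
and the mean-field AT line is $\lambda=1$.

We also need conditional correlations. Let $S$ be a sample from the Gibbs measure, and include it in $\E$. To \emph{pin} a set $P$ is to condition on $S_P$. This gives a measure $\pi^P$ with covariance $C^P$. An \emph{observation} of strength $s_k$ is the variable $\sqrt{s_k}S_k+g_k$. For conditional means $b_j$ and covariances $C_{jk}$, Gaussian integration by parts gives the standard identity \cite{gsv}
\begin{equation}
\partial_{s_k}\E\, b_j^2=\E\, C_{jk}^2 .
\label{obs}
\end{equation}

Fix the graph, and let $\omega$ be the standardized Gaussian disorder. A function $\Psi(\omega,S)$ is gauge invariant if it is unchanged when a spin is reversed together with its field and couplings. It can be evaluated in the gauge $S\equiv1$, where $\omega$ has density proportional to $\exp[-|\omega|^2/2+\text{linear}-\ln Z(\omega)]$. As exploited in Refs.~\cite{franz,almp}, this law is strongly log-concave. We use three facts about gauge-invariant functions.

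(G1) If $\Psi$ is $K$-Lipschitz in $\omega$, then $\PP(|\Psi-\E\Psi|>s)\le2e^{-s^2/2K^2}$ \cite{ledoux}.

(G2) ${\rm Var}\,\Psi\le\E\,\nabla\Psi\cdot(1+\nabla^2\ln Z)^{-1}\nabla\Psi$ \cite{bl}.

(G3) Add independent couplings or fields of total variance $w$. Under the new law, a $K$-Lipschitz function of the old variables is within $CK\sqrt{1+w}$ of its old mean in $L^2$. Indeed, by Jensen's inequality the law of the old $(\omega,S)$ is multiplied by at most $e^{2w}$, and (G1) applies.

Constants $C,c>0$ never depend on $z$ or $L$.

\paragraph*{Results.---}

\textbf{Theorem.} \emph{Let $1/2<\sigma\le1$ and $t,x>0$.}

\emph{(a) If $\lambda<1$, then}
\begin{equation}
\limsup_{z\to\infty}\,\limsup_{L\to\infty}\,\chi_{\rm SG}\le\frac1{1-\lambda}.
\end{equation}
\emph{In particular, at each sufficiently large fixed $z$, $\chi_{\rm SG}$ is bounded as $L\to\infty$.}

\emph{(b) If $\lambda>1$, then $\liminf_{L\to\infty}\chi_{\rm SG}\ge cz$ for all large $z$.}

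Part (a) is the main result. Part (b) follows from known methods and shows that the threshold is sharp. Lemmas 1--3 bound each correlation up to an additive error, caused by rare regions that are locally glassy. This error is small in $z$ but does not decay with distance. Lemmas 4--6 remove it by an induction on length scales.

\paragraph*{Cavity bound.---}

In Lemmas 1--3 the graph is fixed, and we allow general variances $v_{kl}\le t/z$ and $x_k$. Put $t_k=\sum_lv_{kl}$. Call a site $k$ \emph{regular} if
\begin{equation}
t_k\le t+Cz^{-1/3},\qquad|x_k+qt_k-a|\le Cz^{-1/3},\qquad
\sum_{l:\,|l-k|>sz}v_{kl}\le C(s^{1-2\sigma}+z^{-1/3})\quad(s\ge1).
\label{reg}
\end{equation}
Write $(u,w)_i=\sum_kv_{ik}u_kw_k$, $|u|_i^2=(u,u)_i$ and $\|C\|_i^2=\sum_{k,l}v_{ik}v_{il}C_{kl}^2$.

Remove a regular site $i$ that is neither pinned nor observed. Let $\mu$ be the Gibbs measure of the other spins, and let $\pi$ be $\mu$ conditioned on the pins and observations. Call their means $m$ and $b$, and put $J\cdot S=\sum_kJ_{ik}S_k$. The true law of the disorder and the conditioning data is the cavity law, times the Gaussian law of $(h_i,J)$, times
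\[
W=\pi[\cosh(h_i+J\cdot S)]/\mu[\cosh(h_i+J\cdot S)].
\]
With $\tilde S=S-b$ and $J^\pm_k=\pm J_{ik}-v_{ik}b_k$ we have exactly
\begin{equation}
\pi(e^{\pm J\cdot S})=e^{\pm J\cdot b+(t_i-|b|_i^2)/2}\,\zeta_1(J^\pm),\qquad
\zeta_s(J)=\pi\big(e^{\sqrt s\,J\cdot\tilde S-s|\tilde S|_i^2/2}\big).
\end{equation}
Here $\zeta_1\ge e^{-t_i/2}$, all Gaussian moments of $\zeta_s$ are bounded, and $\E_J(\zeta_s-1)^2\le C_s\|C^\pi\|_i^2$. The laws of $J^\pm$ have densities with bounded moments. Hence, when $\|C^\mu\|_i$ and $\|C^\pi\|_i$ are small,
\begin{equation}
W\approx e^{(|m|_i^2-|b|_i^2)/2}\frac{\cosh(h_i+J\cdot b)}{\cosh(h_i+J\cdot m)},\qquad
m_i\approx\tanh(h_i+J\cdot m),\qquad b_i\approx\tanh(h_i+J\cdot b)
\label{cav}
\end{equation}
in every $L^p$. Here $m_i$ and $b_i$ are the unconditioned and conditioned means of $S_i$. Restoring $i$ changes $m$ and $b$ little in $|\cdot|_i$, since $|\pi(U\tilde S)|_i^2\le\pi(U^2)\|C^\pi\|_i$ for any $U$.

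A weak observation of $S_i$ itself can be ignored. It shifts the field at $i$ by $y=sS_i+\sqrt s\,g$, which moves $b_i$ by at most $|y|$ and multiplies $|C_{ij}|$ by at most $e^{2|y|}$.

Small probabilities also survive these operations. Delete or restore $n$ regular unpinned sites, or add observations of total strength $O(n)$. An event of probability $p$, involving the common variables and a bounded number of replicas, then has probability at most
\begin{equation}
e^{Cn}\sqrt p .
\label{stab}
\end{equation}
To see this, note that the two laws differ by a bounded product of factors $U(S)^{\pm1}$, $\mu(U)^{\pm1}$ and $\pi(U)^{\pm1}$, where $U$ is the extra weight. For fixed $S$ its Gaussian moments obey $\E U^{\pm k}\le e^{C_kn}$. Jensen's and H\"older's inequalities give (\ref{stab}).

Call $i$ \emph{tame for $P$} if three replicas drawn from $\pi^P$ satisfy, with total probability at least $1-e^{-cz}$,
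\begin{equation}
|(S^1-S^2,S^3)_i|\le\delta,\qquad(S^1,S^2)_i\ge qt_i-\delta .
\label{tame}
\end{equation}
Fix $\Lambda'>\Lambda$ and $\lambda'$ with $t\Lambda'<\lambda'<1$. The next lemma refines the one-site recursion of Ref.~\cite{franz}, Proposition 5.

\textbf{Lemma 1.} \emph{There is $\delta>0$ such that, for any $c>0$ and large $z$, the following holds. If all sites of a set $\cal T$ are regular, and tame for $\emptyset$ and for $P$, then}
\begin{equation}
\E(C^P_{ij})^2\le\sum_\gamma\prod_{kl\in\gamma}\Lambda'v_{kl}+C\lambda'^{\,\ln^2z}.
\label{path}
\end{equation}
\emph{The paths $\gamma$ start at $i$, have at most $\ln^2z$ steps, and end when they first reach $j$ or leave $\cal T$.}

\emph{Proof.} Let $i\in{\cal T}\setminus P$ and $i\ne j$. Allow $O(\ln^2z)$ earlier deletions, and observations of total strength $O(\ln^2z)$ and of strength $o(1)$ per site. By (\ref{stab}), (\ref{tame}) and Markov's inequality, outside an event of probability $e^{-c'z}$ the cavity measures satisfy
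\[
\|C^\mu\|_i+\|C^\pi\|_i\le C\delta,\qquad x_i+|m|_i^2\ge a-C\delta,\qquad|(b-m,m)_i|\le C\delta .
\]
The last bound gives $|b|_i^2\ge|m|_i^2-C\delta$.

Define $\xi_s$ like $\zeta_s$, with an extra factor $\tilde S_j$ inside $\pi$. Conditioning on $S_i$ gives
\[
C_{ij}=(1-b_i^2)D,\qquad 2D=(\xi_1/\zeta_1)(J^+)-(\xi_1/\zeta_1)(J^-).
\]
The Hermite expansion of $\xi_1$ has no constant term, and its linear term is $J\cdot y$ with $y_k=C^\pi_{kj}$. We show that the higher terms are small.

The quantity $I_s=\E_J(\xi_s^2/\zeta_s)$ is the variance of the conditional mean of $S_j$ after further observations of strengths $sv_{ik}$. By (\ref{obs}),
\[
I_s=\int_0^s\sum_kv_{ik}\,\E[C_{kj}(s')^2\,|\,\pi]\,ds' .
\]
H\"older's inequality gives $\|\xi_s\|_{4/3}^2\le I_s\|\zeta_s\|_2\le2I_s$, if $\delta$ is small in terms of $s$. The degree-$n$ part of $\xi_s$ is $s^{n/2}$ times that of $\xi_1$. By hypercontractivity \cite{nelson}, the latter therefore has $L^8$ norm at most $(21/s)^{n/2}\sqrt{2I_s}$. Summing over $n\ge2$, for large $s$,
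\[
\|D-J\cdot y\|_4\le o_\delta(1)|y|_i+C\sqrt{I_s}/s .
\]

By (\ref{cav}), $W(1-b_i^2)^2$ is at most $\sech^3(h_i+J\cdot b)\sech(h_i+J\cdot m)$, up to an error $o_\delta(1)$ in $L^2$. Centered jointly Gaussian variables obey $\E[Y^2\sech^4X]\le\E Y^2\,\E\sech^4X$, because $\sech^4X$ decreases with $X^2$. Using H\"older's inequality with exponents $4/3$ and $4$, we get
\[
(\E_{h_i,J}\,WC_{ij}^2)^{1/2}\le[\sqrt\Lambda+o_\delta(1)]\,|y|_i+Cs^{-1/2}(I_s/s)^{1/2}.
\]
Choose $s$ large and then $\delta$ small. Averaging gives
\[
\E C_{ij}^2\le\Lambda'\sum_kv_{ik}\max_{s'\le s}\E C_{kj}(s')^2+e^{-c''z},
\]
with $i$ deleted on the right. Iterate up to $\ln^2z$ times, and use $|C_{kj}|\le1$ at the end of each path. $\square$

\paragraph*{Local replica symmetry.---}

To prove tameness we construct a Lipschitz function of a single sample that detects its failure. Let $V_k=\E\|C\|_k^2$, without pins.

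\textbf{Lemma 2.} \emph{For each small $\epsilon>0$ there are constants $K,\epsilon'$ and gauge-invariant functions $\Psi_i^P$, with Lipschitz constant $C/\sqrt z$, with the following properties. Suppose that $z$ is large and all sites within distance $Kz$ of $i$ are regular.}

\emph{(i) If $\E\Psi^P_i\le2\epsilon$, then $i$ is tame for $P$ with $\delta=C_t\sqrt\epsilon$, where $C_t$ depends only on $t$.}

\emph{(ii) If $V_k\le\epsilon'$ within distance $Kz$ of $i$, then $\E\Psi_i^P\le\epsilon$ for every $P$.}

\emph{Construction.} Let $X_s$ start at $0$, be a Brownian motion for $s\le a$, and have drift $\tanh X_s$ afterwards. For $s\ge a$ its density relative to Brownian motion is $e^{(a-s)/2}\cosh X_s/\cosh X_a$. Put $\Phi(s,y)=\E\tanh(y+\sqrt{(a-s)_+}\,g)$. Then $\Phi(s,X_s)$ is a martingale, and
\begin{equation}
\E[\Phi(s',X_{s'})-\Phi(s,X_s)]^2\le\Lambda|s'-s| .
\label{mart}
\end{equation}
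Indeed $\E(\partial_y\Phi)^2\le\Lambda$. For $s\le a$ this is Jensen's inequality. For $s>a$ it follows from the density above and H\"older's inequality.

Let $\Delta$ be the interval of radius $K_0z$ about $i$. Color its sites periodically with $N_c$ colors. For each set $\cal A$ of colors define vectors $u^{n,\cal A}$ that vanish outside $\Delta$ and on the colors in $\cal A$. Start from $u^{0,\cal A}=0$, and on the other sites put
\begin{equation}
u_k^{n+1,\cal A}=\Phi\Big(x_k+|u'|_k^2,\ h_k+\sum_lJ_{kl}u'_l\Big),\qquad u'=u^{n,{\cal A}\cup\{\text{color of }k\}}.
\label{iter}
\end{equation}
For $n\ge n_0$ and $k\in P$, use $S_k$ instead. Set $u=u^{n_0+n_1,\emptyset}$. This is a cavity iteration \cite{bolt}. The colors, a device borrowed from Ref.~\cite{ayz}, make $u'$ independent of the field and couplings at $k$.

In (\ref{iter}) replace the coupling matrix on $\Delta$ by its Euclidean projection on a large ball in operator norm. This has no effect outside an event of probability $e^{-cz}$. It makes $\omega\mapsto u\in\ell^2$ Lipschitz with a constant independent of $z$.

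Let $\pi'$ be the Gibbs measure with $P\cup\Delta^c$ pinned, acting on $S'$. With $s_k=\eta zv_{ik}$, define
\begin{equation}
\Psi_i^P=\frac2{\eta z}\,\E_g\ln\pi'\Big(e^{\sum_{k\in\Delta}(s_kS_k+\sqrt{s_k}g_k)S_k'}\Big)
-\sum_{k\in\Delta}v_{ik}(1+2S_ku_k-u_k^2)+(qt_i-|u|_i^2)_+ .
\label{psi}
\end{equation}
The variables touching $\Delta$ have total variance $O(z)$, so $\Psi_i^P$ is $C/\sqrt z$-Lipschitz.

Suppose $\pi'$ is replaced in (\ref{psi}) by any measure $\rho$ with the same pins, and $S$ is drawn from $\rho$. By the relation between information and mean-square error \cite{gsv}, the average of (\ref{psi}) is
\begin{equation}
\int_0^1\sum_{k\in\Delta}v_{ik}\,\E[b_k(\theta)-u_k]^2\,d\theta+(qt_i-|u|_i^2)_+ .
\label{bayes}
\end{equation}
Here $b(\theta)$ is the mean of $\rho$ conditioned on observations of strengths $\theta s_k$.

\emph{Proof of (i).} By (G1), $\Psi_i^P\le3\epsilon$ with probability $1-e^{-cz}$. Let $B$ be a set of configurations on which this bound holds, with $\pi^P(B)\ge e^{-\epsilon\eta z/2}$. Apply (\ref{bayes}) to $\rho=\pi'(\cdot|B)\le\pi'/\pi'(B)$, and average the spins outside $\Delta$ with $\pi^P(\cdot|B)$. The average of $-\ln\pi'(B)$ is at most $-\ln\pi^P(B)$. Jensen's inequality gives
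\[
\sum_{k\in\Delta}v_{ik}[\pi^P(S_k|B)-u_k]^2+(qt_i-|u|_i^2)_+\le4\epsilon .
\]
For large $K_0$, the sites outside $\Delta$ have total weight $\sum v_{ik}\le\epsilon$. So, for any $w$ with $|w_k|\le1$, the set $\{\Psi_i^P\le3\epsilon,\ (S-u,w)_i>C_t\sqrt\epsilon\}$ has $\pi^P$-measure less than $e^{-\epsilon\eta z/2}$. Take $w$ to be $\pm u$, or plus or minus another replica. The choice $B=\{\Psi^P_i\le3\epsilon\}$ gives $|u|_i^2\ge qt_i-4\epsilon$. Together these give (\ref{tame}).

\emph{Proof of (ii).} We write $\approx$ for equality up to errors that vanish in $L^2$ in the following order of limits: first $z,K\to\infty$ and $\epsilon'\to0$; then $N_c\to\infty$; then $K_0\to\infty$ and $\eta\to0$. Statements about $u^{n,\cal A}$ concern sites within $2^{-n}K_0z$ of $i$, and sets with $|{\cal A}|\le n_0+n_1-n$. More distant sites and removed colors then have vanishing weight in $(\cdot,\cdot)_k$. By (\ref{stab}) we may pass between the full and cavity laws.

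Let $m=\langle S\rangle$. Every inner product $(\cdot,\cdot)_k$ among $S$, $m$ and $u^{n,\cal A}$ is concentrated. Its gradient is a term of norm $O(z^{-1/2})$ plus $\sum_lw_l\nabla m_l$, with $|w_l|\le Cv_{kl}$. Each $\nabla m_l$ is a multiple of a column of $\nabla^2\ln Z$. Thus (G2) bounds the variance by
\[
C/z+2\E\sum_{l,l'}w_lw_{l'}C_{ll'}\le C/z+C\sqrt{V_k}.
\]

In particular (\ref{cav}) shows that $q_k=\E m_k^2$ satisfies $q_k\approx f(x_k+\sum_lv_{kl}q_l)$. The function $f$ is increasing and concave, since $f'(a)=\E[g^2\psi(\sqrt a\,g)]$ with $\psi(y)=\tanh y\,\sech^2y/y$ decreasing in $|y|$. Hence
\begin{equation}
|q_k-q|\le\frac{q-f(x)}{tq}\sum_lv_{kl}|q_l-q|+o(1).
\label{fix}
\end{equation}
This is a contraction. Iterating it gives $x_k+|m|_k^2\approx a$ on $\Delta$.

Consider first $n\le n_0$. We claim that $(m-u^{n,\cal A},u^{n,\cal A})_k\approx0$, which is trivial for $n=0$. If it holds for $u'$, then $h_k+J\cdot u'$ and $h_k+J\cdot m$ are asymptotically the values of $X$ at the times $x_k+|u'|_k^2$ and $a$. The martingale property and (\ref{mart}) give, for the new iterate,
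\[
\E(m_k-u_k)u_k\approx0,\qquad\E(m_k-u_k)^2\le\Lambda\,\E|m-u'|_k^2+o(1).
\]
Concentration completes the induction. The mean-square error after $n_0$ steps is at most $\lambda^{n_0}+o(1)$. We now add the limit $n_0\to\infty$ to the meaning of $\approx$.

Let $b$ be the conditional mean given the pins $P\cup\Delta^c$ and observations on all of $\Delta$. Their common strength is drawn uniformly from $[t\eta,2t\eta]$. Integrating (\ref{obs}) over this interval shows that the conditional covariance has $\E\|C\|_k^2\le C/(\eta z)$, as in the pinning lemma \cite{mont}. So (\ref{cav}) applies. We claim that for $n\ge n_0$ the vector $u'=u^{n,\cal A}$ satisfies
\begin{equation}
(u'-m,m)_k\approx(b-u',m)_k\approx(b-u',u')_k\approx0 .
\label{nest}
\end{equation}
For $n=n_0$ this follows from $|u'-m|_k\approx0$ and $(S-m,m)_k\approx0$.

Assume (\ref{nest}), and let $k\notin P$. The weight $W$ in (\ref{cav}) is the density that defines $X$. The three fields $h_k+J\cdot m$, $h_k+J\cdot u'$ and $h_k+J\cdot b$ are therefore asymptotically the values of $X$ at the ordered times $a$, $x_k+|u'|_k^2$ and $x_k+|b|_k^2$. For the new iterate we obtain
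\[
\E(u_k-m_k)m_k\approx\E(b_k-u_k)m_k\approx\E(b_k-u_k)u_k\approx0,\qquad
\E(b_k-u_k)^2\le\Lambda\,\E|b-u'|_k^2+o(1).
\]
For $k\in P$ these relations hold because $u_k=b_k=S_k$. In the first three we may replace $b$ by $S$. Concentration, followed by conditional expectation, gives (\ref{nest}) for the new iterate.

Thus $\E|b-u|_i^2\le C\lambda^{n_1}+o(1)$, and (\ref{nest}) gives $\E(qt_i-|u|_i^2)_+\approx0$. The mean $b$ uses more information than $b(\theta)$ in (\ref{bayes}). Hence $\E\Psi_i^P\le C\lambda^{n_1}+o(1)$, and we take $n_1$ large. $\square$

\textbf{Lemma 3.} \emph{There is $M$ such that, for large $z$, a site $i$ is tame for every $P$ whenever all sites within distance $Mz$ of it are regular. The rest of the graph is arbitrary.}

\emph{Proof.} Fix $\epsilon$ so that Lemma 2(i) gives the $\delta$ of Lemma 1, and put $F_k=\E\Psi_k^\emptyset$. For a large constant $K'$, in a regular region,
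\begin{equation}
F_l\le2\epsilon\ \text{ for all }|l-k|\le K'z\quad\Longrightarrow\quad\E\Psi_k^P\le\epsilon\ \text{ for all }P .
\label{gap}
\end{equation}
Indeed, these sites are tame for $\emptyset$. Insert (\ref{path}) in the definition of $V_l$, for $|l-k|\le Kz$. Paths ending at the second spin contribute $O(1/z)$. By (\ref{reg}), paths leaving the tame set contribute an amount that vanishes as $K',z\to\infty$. So Lemma 2(ii) applies.

Let $I$ be the interval of radius $Mz$ about $i$. Multiply the bond variances inside $I$ by $\theta_1$, and those between $I$ and its complement by $\theta_2$. Raise the field variances in $I$ to keep $x_k+qt_k$ fixed. All sites of $I$ remain regular.

First let $\theta_2=0$, so that the outside can be discarded. The $F_k$ vanish at $\theta_1=0$ and are continuous. By (\ref{gap}), they remain at most $\epsilon$ up to $\theta_1=1$.

Now raise $\theta_2$. Large values of $F_k$ could enter from the ends of $I$, so we bound their speed. The variables that change have total variance $w=o(Mz)$ as $z\to\infty$ and then $M\to\infty$. Let $|k-i|\le Mz/2$. The changing variables enter $\Psi_k^\emptyset$ only through extra fields on its interval $\Delta$. By (\ref{reg}), (G1) and $|\E J_{ll'}S_lS_{l'}|\le v_{ll'}$, these fields have second moments $o(1)$. The parameters $x_l$ and $t_k$ also change by $o(1)$. Up to such errors, $F_k$ is the mean of one fixed function of the unchanged variables. Applying (G3) through the common part of two systems gives
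\[
|F_k(\theta_2)-F_k(\theta_2')|\le C\sqrt{(1+w|\theta_2-\theta_2'|)/z}+o(1).
\]

Let $\tau_k$ be the first value of $\theta_2$ at which $F_k=2\epsilon$. If $\tau_k\le1$, then $\tau_k>cz/w$ and $F_k(\tau_k-cz/w)>\epsilon$. By (\ref{gap}), some $l$ within $K'z$ of $k$ has $\tau_l\le\tau_k-cz/w$. Starting within $Mz/4$ of $i$, we can repeat this $\lfloor M/4K'\rfloor$ times. For large $M$ the total decrease exceeds $1$, which is impossible. Hence $F_k<2\epsilon$ within $Mz/4$ of $i$ in the original system. Now use (\ref{gap}) and Lemma 2(i). $\square$

\paragraph*{Large scales.---}

We treat rare regions scale by scale, a strategy familiar from Ref.~\cite{fi}. Generate the bonds by independent Poisson points $(i,d)$, $1\le d\le L/2$, of intensity $A/r_{i,i+d}^{2\sigma}$, halved if $d=L/2$. A pair is bonded when it carries at least one point.

At level $k$ divide the ring into \emph{cells} of between $\ell_k$ and $2\ell_k$ sites. The partitions are nested. The \emph{label} of a point consists of $d$ and the cell containing $i$. Given the labels, the points are independent and uniform in their cells. A label \emph{touches} the cells that could contain its endpoints: its own cell, and at most three consecutive cells at the other end. Join neighboring cells, and join the cell of each label to the first cell at its other end. Distances between cells now refer to this graph, and $B(U,\rho)$ is the union of the cells within distance $\rho$ of $U$. We drop the level index when it is clear.

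\textbf{Lemma 4.} \emph{There are $\alpha<1$ and $b_0$, depending only on $\sigma$, such that the following holds for $\ell\ge CA$. If each cell has some property with probability at most $p$, the mean number of such cells in $B(Q,\rho)$ is at most $\ell^{b_0(\rho+1)^\alpha}p^{1-1/2\sigma}$, for any cell $Q$. The number $n_\rho$ of sites in this ball, plus labels touching it, obeys $\|n_\rho\|_m\le m^2\ell^{b_0(\rho+1)^\alpha}$ for integers $m\ge1$.}

\emph{Proof.} We follow Ref.~\cite{lrp}. Two cells $n$ positions apart are joined with probability at most $\ell^3n^{-2\sigma}$, independently for different pairs. A path of at most $\rho$ edges between them has an edge spanning at least $n/\rho$ positions. Let $N_\rho$ be the largest mean number of cells in a ball of radius $\rho$. The van den Berg--Kesten inequality bounds the probability of such a path by $\ell^3(\rho/n)^{2\sigma}\sum_{s<\rho}N_sN_{\rho-1-s}$. Summing the minimum of this and $p$ over $n$ gives at most
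\[
C\rho\,\big(\ell^3\rho\max_sN_sN_{\rho-1-s}\big)^{1/2\sigma}p^{1-1/2\sigma}.
\]
Choose $\alpha<1$ with $2^{1-\alpha}<2\sigma$. Induction on $\rho$ proves the first claim for $p=1$, and then for all $p$.

The tree-graph inequality \cite{an}, applied to a tree of shortest paths, bounds the $L^m$ norm of the number of cells by $2mN_\rho^2$. The number of labels touching one cell is Poisson with mean at most $\ell^2$. The first claim bounds the tail of its maximum over the ball. H\"older's inequality gives the second claim, after enlarging $b_0$. $\square$

We choose
\begin{equation}
\ell_0=\lceil z^{C_0}\rceil,\qquad R_k=100^kR_0,\qquad\Omega_k=\ell_k^{3b_0(6R_k+1)^\alpha},\qquad
\ell_{k+1}=\lceil\Omega_k^{10/\gamma}\rceil,\qquad e_k=\ell_k^{1-\kappa R_k}.
\end{equation}
Here $C_0=2+1/(2\sigma-1)$, $\gamma=(2\sigma-1)/30$ and $\kappa=\min\{\gamma/16,\,1/(32C_0)\}$. Levels are used as long as $L\ge10\ell_k$. Since $\alpha<1$, a large $R_0$ makes $e_k$ smaller than any prescribed power of $1/\ell_{k+1}$, for all $k$ at once.

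Call a cell $Q$ \emph{good} if, for all $P$, all $i\in Q$, and all $j$ in a cell at distance $\rho$,
\begin{equation}
\E|C_{ij}^P|\le\ell^{\,1-\kappa\min(\rho,R)} .
\label{good}
\end{equation}
The average is conditional on the labels touching $B(Q,R)$. We require (\ref{good}) when the remaining points are replaced by any fixed bonds with no endpoint in $B(Q,R)$. We also require it, with distances recomputed, after deleting any labels longer than $\ell$. Other cells are \emph{bad}.

\emph{The first level.} By Chernoff's bound a site is irregular with probability at most $e^{-cz^{1/3}}$. Deleting bonds longer than $\ell_0$ only changes the constant in (\ref{reg}). Suppose that all sites of $B(Q,R_0)$ are regular. Lemmas 1 and 3 then apply with ${\cal T}=B(Q,R_0-1)$.

At each site, the bonds longer than $z^{C_0-1}$ have total weight $O(z^{-1/3})$. Each of them moves a path by distance at most $3$. A run of at most $\ln^2z$ shorter bonds moves it by at most $1$. Paths reaching distance $\rho$ thus have total weight at most $Cz^{-(\rho-1)/16}$. By Lemma 4 and Markov's inequality, a cell of level $0$ is bad with probability at most $e_0$.

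Summing (\ref{path}) over $j$ also gives, for $i\in Q$ and large $R_0$,
\begin{equation}
\E\sum_{j\in B(Q,R_0)}C_{ij}^2\le\frac1{1-\lambda'}+o(1).
\label{near}
\end{equation}

\emph{The next level.} Write $\ell',R'$ for the parameters of level $k+1$, and call its cells \emph{windows}. Call a label \emph{long} if $d>\ell_*=\ell'^{1/10}$. A window is \emph{clean} if three conditions hold.

(1) Each of its cells has $n_{6R}\le\Omega$.

(2) At most $\Omega^2$ of its cells lie within distance $R$ of a bad cell.

(3) At most $CA\ell'\ell_*^{1-2\sigma}$ long labels touch it.

Deleting long labels preserves these conditions. We call an error \emph{negligible} if it is $O(e^{-c\Omega^{1/4}})$. Such an error absorbs factors $\ell'^{O(R')}$ and is much smaller than $e_{k+1}$.

If cells are bad with probability at most $e_k$, a window fails to be clean with negligible probability. For (1) use Lemma 4 with $m\approx\Omega^{1/4}$, and for (3) use the Poisson tail. If (1) holds and (2) fails, the window contains at least $\Omega$ cells at mutual distance greater than $6R$, each with a bad cell within distance $R$. Each of these events is certified by the labels that touch its ball of radius $2R$, together with the absence of further such labels of length at most $\ell$. The certificates are disjoint. Reimer's inequality \cite{reimer} and Lemma 4 bound the probability by $(2\ell'\Omega e_k^{1-1/2\sigma})^\Omega\le2^{-\Omega}$.

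Fix $j$, and define
\[
G(U|P)=\E\,[\pi^{P\cup U}(S_j)-\pi^P(S_j)]^2 .
\]
This increases with $U$, and $G(U\cup U'|P)=G(U|P)+G(U'|P\cup U)$. The next lemma says that many small sets cannot all carry the information about $S_j$.

\textbf{Lemma 5.} \emph{Condition on the labels of level $k$. Let $Y$ be a union of at most four clean windows. Let $U_n\subset Y$ be unions of cells, with at most $w/\Omega$ sites each, such that no cell lies in more than four of them. Then, for every $P$,}
\begin{equation}
\sum_nG(U_n|P)\le Cw^5\,G(Y|P)+\text{negligible}.
\label{bessel}
\end{equation}
\emph{The bonds with no endpoint in $B(Y,6R)$ may be arbitrary.}

\emph{Proof.} At most $C\Omega^2$ of the sets lie within distance $R$ of a bad cell. Each contributes at most $G(Y|P)$, so we discard them. Put $B_n=B(U_n,R)$ and $B_n^+=B(U_n,2R+3)$. Each $B_n^+$ involves at most $w$ sites and labels, and meets at most $Cw$ of the others.

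Let $p_n$ be the law of $S_{U_n}$ given the spins on $P\cup B_n^c$. Let $\hat p_n$ be its law given the spins on $P\cap B_n$, in the system that keeps only the labels touching $B(U_n,2R)$. Put
\[
H_n=\|\sqrt{p_n}-\sqrt{\hat p_n}\|_2,\qquad N=\sum_nH_n^2 .
\]

\emph{The mean of $N$.} Reveal the spins of two disjoint sets $X,X'$ one at a time. The triangle inequality gives
\begin{equation}
\E\|\pi^P_{X\cup X'}-\pi^P_X\otimes\pi^P_{X'}\|_1\le\sum_{l\in X,\,l'\in X'}\E|C_{ll'}^{P(l,l')}|,
\label{tv}
\end{equation}
where $P(l,l')$ consists of $P$ and the earlier sites of both sets. Apply this to $U_n$ and $B(U_n,R+3)\setminus B_n$, with pins $P\cap B_n$. By (\ref{good}), forgetting the spins outside $B_n$ changes $p_n$ by at most $w^2e_k$ in mean $\ell^1$ norm.

Next delete, one by one, the labels that touch $B_n^+$ but not $B(U_n,2R)$. This isolates the system that defines $\hat p_n$. A bond $J_{ll'}$ changes the law of $S_{B_n}$, in mean, by at most $\E e^{2|J_{ll'}|}$ times the left side of (\ref{tv}). Here $X=B_n$, $X'=\{l,l'\}$, $P=\emptyset$, and the bond is absent. The bound (\ref{good}) applies at every stage. Passing to conditional laws costs a factor $2$, and $H_n^2\le\|p_n-\hat p_n\|_1$. Therefore
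\begin{equation}
\E H_n^2\le Cw^2e_k .
\label{mean}
\end{equation}
This holds even if we average only the positions ${\cal P}_n$ of the points touching $B(U_n,2R)$ and fix all other positions.

\emph{The tail of $N$.} For fixed positions, $H_n$ is gauge invariant and $C\sqrt w$-Lipschitz in the variables of $B_n^+$. Hence $\sqrt N$ is $Cw$-Lipschitz. Let $\bar N$ be the mean of $N$ at fixed positions.

Changing ${\cal P}_n$ changes $\sqrt{\bar N}$ by at most $D=Cw^{3/2}$. Indeed, only $Cw$ terms of $N$ involve these bonds, and each is at most $2$. To the square root of the remaining sum we apply (G3). Using (\ref{mean}), for $s\ge1$,
\[
\PP(\sqrt{\bar N}>s+D)\le\sum_n\E\Big[H_n^2\,{\bf1}\big\{\min_{{\cal P}_n}\sqrt{\bar N}>s\big\}\Big]
\le C\ell'w^2e_k\,\PP(\sqrt{\bar N}>s).
\]
We may assume $w\le8\ell'\Omega$, so the last prefactor is below $1/2$. Iterate $\lceil\Omega\rceil$ times and then use (G1). Thus $N\le N_*=Cw^5$ outside an event of negligible probability.

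\emph{Almost orthogonality.} Fix the disorder and $S_P$, and write $\pi=\pi^P$. Put
\[
\phi=\pi(S_j|S_Y)-\pi(S_j),\qquad\phi_n=\pi(\phi|S_{U_n}),\qquad\hat\phi_n=p_n(\phi_n),\qquad
\Sigma=\sum_n\pi(\phi_n^2)=\sum_n\pi(\phi\phi_n).
\]
The differences $\phi_n-\hat\phi_n$ are orthogonal when their sets $B_n^+$ are disjoint. Their contribution to $\Sigma$ is therefore at most $[Cw\,\pi(\phi^2)\Sigma]^{1/2}$.

The remainder is $\frac12\pi^{\otimes2}[(\phi-\phi')\sum_n(\hat\phi_n-\hat\phi_n')]$, where primes refer to a second replica. Both replicas have the same $\hat p_n$, so
\[
|\hat\phi_n-\hat\phi_n'|\le(H_n+H_n')\,[2p_n(\phi_n^2)+2p_n'(\phi_n^2)]^{1/2}.
\]
The Cauchy--Schwarz inequality now yields
\[
\Sigma\le Cw\,\pi(\phi^2)+C\pi^{\otimes2}[(\phi-\phi')^2(N+N')]
\le C(w+N_*)\pi(\phi^2)+C\pi(N{\bf1}\{N>N_*\}).
\]
Since $N\le C\ell'$, averaging proves (\ref{bessel}). $\square$

\textbf{Lemma 6.} \emph{At every level $k$, a cell is bad with probability at most $e_k$.}

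\emph{Proof.} Assume this at level $k$, and fix a window $Y_0$. Condition on the labels of level $k+1$. By Lemma 4 and Markov's inequality, outside a negligible set of labels, all windows within distance $R'/2$ of $Y_0$ are clean except with negligible conditional probability.

We show that $Y_0$ is then good. Make any of the deletions and replacements allowed in the definition. Passing to the next level multiplies distances by at most $3$. So all balls needed in Lemma 5 lie inside $B(Y_0,R')$, and the replaced bonds do not affect that lemma.

For a long point $e$, let $U_e$ be the union of the level-$k$ cells touched by its level-$k$ label. Let $G_\rho$ be the supremum of $G(Y|P)$ over windows $Y$ within distance $\rho$ of $Y_0$, over deletions of long points, and over pins of the form
\[
P=P_0\cup\bigcup_{e\in\cal E}U_e .
\]
Here $P_0$ and $\cal E$ are fixed, and the positions of the points are averaged. Suppose that $\rho+4\le R'/2$ and that $j$ is at distance more than $\rho+1$ from $Y_0$. We separate $Y$ from $j$ in two steps.

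First pin a block of cells, of length between $\ell_*$ and $3\ell_*$, in each of the two windows adjacent to $Y$. Choose each block uniformly from $c\ell'/\ell_*$ disjoint candidates. A union of four windows has $G\le4G_{\rho+4}$ by the chain rule. So Lemma 5 bounds the two increments of $G$, up to a negligible error, by
\[
C(\ell_*\Omega)^5(\ell_*/\ell')\,G_{\rho+4}.
\]

Then pin $U_e$, in a fixed order, for every long point $e$ touching $Y$ or its two neighbors. If $e\in\cal E$, the increment is zero. Otherwise the position of $e$ is independent of the previous pins. The conditional mean of $S_j$ given these pins and $U_e$ does not depend on the bond $e$, whose endpoints are both pinned. Removing that bond changes the Gibbs measure by a factor at most $e^{2|J_e|}$. A conditional variance is a minimum of mean squares, so the increment is at most $\E e^{2|J_e|}\le C$ times its value without $e$.

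The system without $e$ does not depend on the position of $e$, and each cell contains that position with probability at most $2\ell/\ell'$. Lemma 5 thus bounds the increment by $C(\ell\Omega)^5(\ell/\ell')G_{\rho+4}$, up to a negligible error. Condition (3) bounds the number of these increments.

Every path from $Y$ to $j$ now meets a pinned site. By the Markov property, $G(Y|P)$ is at most the sum of the increments. Since $\ell_*^{1-2\sigma}\le\Omega^{-30}$ and $A\le\ell\le\Omega$,
\begin{equation}
G_\rho\le C\big[\Omega^5\ell_*^6/\ell'+A\ell^6\Omega^5\ell_*^{1-2\sigma}\big]G_{\rho+4}+\text{negligible}
\le\ell'^{-\gamma}G_{\rho+4}+\text{negligible}.
\end{equation}
If $j$ is at distance $\rho$, we can iterate this at least $\min(\rho,R')/8-2$ times. Since $G\le1$ and $\E|C^P_{ij}|\le G(Y_0|P)^{1/2}$ for $i\in Y_0$, this proves (\ref{good}) at level $k+1$. $\square$

\emph{Proof of Theorem (a).} Let ${\cal B}_k$ be the ball of radius $R_k$ about the level-$k$ cell of $i$. Let $y_\rho$ be the mean of $\sum|C_{ij}|$ over the sites $j\notin{\cal B}_k$ at distance $\rho\le R_{k+1}$ at level $k+1$. Lemma 6 at the two levels gives
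\[
y_\rho\le2\|n_\rho\|_2\,\min\big(e_k^{1/2},\ \ell_{k+1}^{1-\kappa\rho/2}\big),
\]
where $n_\rho$ refers to level $k+1$. Bound the minimum by the geometric mean and use Lemma 4. Since $\alpha<1$, we get $\sum_\rho y_\rho\le\ell_{k+1}^{C_1}e_k^{1/4}$, with $C_1$ depending only on $\sigma$. For large $R_0$ this is at most $1/\ell_k$.

At the last level $L<10\ell_{k+1}$, so the sites outside ${\cal B}_k$ contribute at most $2Le_k\le1/\ell_k$. Adding (\ref{near}),
\[
\chi_{\rm SG}\le\frac1{1-\lambda'}+o(1)+\sum_k\frac1{\ell_k},
\]
uniformly in large $L$. Let $z\to\infty$ and then $\lambda'\downarrow\lambda$. $\square$

\emph{Proof of Theorem (b).} We argue as in Refs.~\cite{franz,almp}. By Pei's theorem (Ref.~\cite{franz}, Lemma 6), $L^{-1}\E\ln Z$ is jointly concave in the Gaussian variances. Averaging the variances over permutations bounds it above by the SK value. For $\lambda>1$ the limiting SK value is strictly smaller than \cite{chen}
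\[
p_{\rm RS}=\E\ln2\cosh(\sqrt a\,g)+t(1-q)^2/4 .
\]
Let $p(\theta)$ be $L^{-1}\E\ln Z$ for the variances $\theta v_{ij}$ and $x+(1-\theta)qt_i$. Concavity gives $p(1)\ge p(0)+p'(1)$, where
\[
p'(1)=\frac1{4L}\sum_i\E\Big\{t_i(1-q)^2-(S_i^1S_i^2-q)\big[(S^1,S^2)_i-qt_i\big]\Big\}.
\]
Suppose that $\chi_{\rm SG}/z\to0$ along a sequence with $L\gg z\to\infty$. We have $\sum_iv_{ik}v_{il}\le tt_k/z$, and irregular sites contribute $o(1)$. So the average of $V_i$ tends to zero. Averaging (\ref{fix}), whose proof did not use $\lambda<1$, gives $(S^1,S^2)_i-qt_i\to0$ in mean. Then $p(1)\ge p_{\rm RS}-o(1)$, a contradiction. $\square$

\paragraph*{Summary.---}

Every point above the mean-field AT line lies in the paramagnetic phase of the diluted chain once the connectivity is large enough. This holds on both sides of $\sigma=2/3$. Near $t=1$ the proven paramagnetic region extends down to $x\simeq(t-1)^3/6$, compared with $x\simeq(t-1)/2$ for the criterion of Refs.~\cite{franz,fpr}. The mean-field line is the exact threshold for $\chi_{\rm SG}$ to stay bounded as $z$ grows.

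The required connectivity depends on $\sigma$, $t$ and $x$ and is not explicit, so the theorem makes no statement about the value $z=6$ simulated by KLY. Part (b) shows growth with $z$, and does not establish divergence with $L$ at fixed $z$. The proof also needs the couplings and fields to be centered Gaussians.

\end{document}
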